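\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\MdR}{\mathcal{M}_{\mathrm{deR}}}
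\newcommand{\Lh}{\bC(\!(\hbar)\!)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Quantum periods of Hitchin spectral curves]{Quantum Periods of Hitchin Spectral Curves:\\ Stokes Constants, Isogenies, and a Torelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The all-order WKB expansion of a quantum curve attaches a formal series in $\hbar$, the \emph{quantum period}, to each cycle on the spectral curve. We determine all algebraic differential relations among these series for the families of opers that quantize smooth ${\rm SL}(r,\bC)$-Hitchin spectral curves, in every rank $r\ge2$ and genus $g\ge 2$. We assume that the tautological $1$-form vanishes on no non-zero Abelian subvariety of the Prym variety, which is automatic when the Prym variety is simple. If two such quantum curves have a single non-zero quantum period in common, then an isogeny of their Prym varieties matches all their quantum periods. There are no other relations. We deduce a Torelli theorem: the lattice of quantum periods determines the polarized Prym variety, and for $r=2$, $g\ge3$ it determines the Riemann surface and the differential equation. The proof combines the Stokes phenomenon on the de Rham moduli space with W\"ustholz's analytic subgroup theorem.
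\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out how much of a \emph{quantum curve} is recorded in the periods of its WKB expansion. Let $C$ be a compact Riemann surface of genus $g\ge2$ with a projective structure, and let $\pi\colon\Sigma\to C$ be a smooth ${\rm SL}(r,\bC)$-Hitchin spectral curve with tautological $1$-form $\eta$. Dumitrescu and Mulase~\cite{DM} quantize $\Sigma$ by an $\hbar$-family of opers, that is, by a global differential equation of order $r$ on $C$. They show that its semi-classical limit is $\Sigma$. For $r=2$ they express its WKB solution
\begin{equation}\label{WKB}
\psi=\exp\bigg(\sum_{m\ge0}\hbar^{m-1}S_m\bigg),\qquad dS_0=\eta,
\end{equation}
near a turning point through a recursion of topological type. They point out that the periods behind the quantum invariants are not fully understood, and they leave the Stokes phenomenon aside.

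The global invariants of \eqref{WKB} are its \emph{quantum periods}, or Voros coefficients,
\begin{equation}\label{qp}
V_\gam(\hbar)=\frac1\hbar\oint_\gam\eta+\sum_{m\ge2}\hbar^{m-1}\oint_\gam dS_m ,
\end{equation}
where $\gam$ runs over the first homology of the Prym variety $A$ of $\pi$. These are the series that enter all-order Bohr--Sommerfeld conditions.

\begin{quest}\label{quest}
Which relations hold among quantum periods? Do the quantum periods determine the quantum curve?
\end{quest}

For classical periods of varieties over $\Qbar$, the first question is Grothendieck's period conjecture. Its linear part for Abelian varieties follows from a theorem of W\"ustholz~\cite{Wu,HW}. Over $\bC$, one classical period says very little. For $r=2$, for example, the classical periods are local coordinates on the moduli space of spectral curves.

Quantum periods turn out to be much more rigid. Call a quantum curve \emph{primitive} if $\eta$ vanishes on no non-zero Abelian subvariety of $A$. This holds whenever $A$ is simple, and whenever the classical periods are linearly independent over $\bQ$. We answer the first part of Question~\ref{quest} completely for primitive quantum curves of arbitrary ranks and genera. Theorem~\ref{thm:isogeny} states that \emph{if two of them share one non-zero quantum period, then their Prym varieties are isogenous, by an isogeny that matches all quantum periods}. Theorem~\ref{thm:independence} states that \emph{the quantum periods of pairwise non-isogenous ones, together with all their $\hbar$-derivatives, are algebraically independent over $\bC(\hbar)$}. These are the main theorems of the paper. Together they are the analogue of the period conjecture for these series. When the classical periods of each curve are linearly independent over $\bQ$, the independence holds even over the convergent series, so that every non-zero quantum period diverges.

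The second part of the question is addressed in Theorem~\ref{thm:Torelli}. The lattice of quantum periods, regarded only as a subgroup of $\Lh$, determines $r$, $g$ and the polarized Prym variety. It determines the primitive quantum curve up to finitely many possibilities, and uniquely if $r=2$ and $g\ge3$.

The study of quantum periods through their Stokes phenomenon goes back to Voros~\cite{Voros} and Delabaere--Dillinger--Pham~\cite{DDP}. For second-order equations it has been developed in \cite{GMN,IN,Nik} and many other works. In higher rank there is a conjectural description by spectral networks~\cite{GMN2,HN}. Colin de Verdi\`ere~\cite{CdV} reconstructs a real potential from Bohr--Sommerfeld actions that are known as functions of the energy. In our problem no parameter other than $\hbar$ varies. The classical precedent for Theorem~\ref{thm:independence} is H\"older's theorem on the Gamma function~\cite{Holder}, whose Stirling series occurs as a Voros coefficient of the Weber equation. We know of no earlier result that recovers a Hodge structure from a WKB series.

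The proof runs as follows. The WKB method gives formal coordinates at infinity on the moduli space of flat connections. We realize them by holomorphic Darboux charts over cones, and put the transition maps in a normal form. This produces \emph{Stokes constants} $\Omega(\gam)$, in any rank and without any analysis of Stokes graphs. The monodromy of the Hitchin fibration, computed by Baraglia~\cite{Bar}, forces the support of $\Omega$ to span the homology and to be connected under the intersection pairing. The Stokes constants define derivations that preserve the ideal of relations among quantum periods. It follows that only linear relations with rational coefficients can occur. Since the forms $dS_m$ are algebraic, the space of these relations is rational in both Betti and de Rham cohomology. W\"ustholz's theorem then shows that it comes from an Abelian subvariety.

Several of these ideas are borrowed. The normal form in Section~\ref{sect:Stokes} and its behavior under deformation follow the description of stability data by cyclic covers due to Kontsevich and Soibelman~\cite{KS}. The derivations of Section~\ref{sect:relations} are a version of \'Ecalle's alien derivations~\cite{Ecalle}. Simpson~\cite{Si93} used transcendence theory in a similar way to compare Betti and de Rham structures. Lemma~\ref{lem:Prym} adapts the method of Naranjo and Ortega~\cite{NO}.

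Section~\ref{sect:periods} defines quantum periods and the formal coordinates. The Darboux charts are constructed in Section~\ref{sect:charts}, and the Stokes constants in Section~\ref{sect:Stokes}. Sections~\ref{sect:relations} and~\ref{sect:isogeny} prove the main theorems, and Section~\ref{sect:Torelli} the Torelli theorem. Section~\ref{sect:example} gives an example.

We do not treat meromorphic opers or singular spectral curves. We do not classify the relations for non-primitive quantum curves, where extra ones can occur (Remark~\ref{rem:pullback}). Borel summability is neither used nor proved.

\section{Quantum curves and their periods}\label{sect:periods}

Put $B=\bigoplus_{\ell=2}^rH^0(C,K_C^{\ell})$. For $\bq\in B$ let $\phi(\bq)=N_-+\sum_{\ell}q_\ell N_+^{\ell-1}$, where $N_\pm$ are the nilpotent elements of the principal $\mathfrak{sl}_2$-triple used in~\cite{DM}. Choose a projective structure $\fp$ and a theta characteristic on $C$. By \cite[Theorems 3.8 and 3.11]{DM}, the operators $\hbar\, d+\phi(\bq)$, written in projective coordinates, glue to an $\hbar$-connection on a bundle $E_\hbar$ that depends holomorphically on $\hbar\in\bC$. The last component $\psi$ of a flat section is a section of $K_C^{-(r-1)/2}$. It satisfies an equation of order $r$ whose semi-classical limit is
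\[
\Sigma=\{\det(\eta+\phi(\bq))=0\}\subset T^*C .
\]
Let $B^{\rm reg}\subset B$ be the locus where $\Sigma$ is smooth. In this paper a \emph{quantum curve} is a triple $P=(C,\fp,\bq)$ with $\bq\in B^{\rm reg}$.

The transition functions of $\psi$ do not involve $\hbar$, so in \eqref{WKB} they affect only $S_1$. Thus the $dS_m$, $m\ge2$, are global meromorphic $1$-forms on $\Sigma$, independent of the theta characteristic. Their poles lie at the ramification points of $\pi$.

The Prym variety $A=\ker(\Nm\colon J(\Sigma)\to J(C))$ is connected, and $H_1(A,\bZ)=\ker\pi_*\subset H_1(\Sigma,\bZ)$. We identify $H=H^1(A,\bC)$ with the space of classes in $H^1(\Sigma,\bC)$ that vanish on the preimages of cycles on $C$. Put
\[
H_\bZ=H\cap H^1(\Sigma,\bZ),\qquad \Gam=\Hom(H_\bZ,\bZ),\qquad \bT=H/2\pi iH_\bZ .
\]
The lattice $\Gam$ contains $H_1(A,\bZ)$ with finite index. We shall see in the proof of Lemma~\ref{lem:formal} that the $dS_m$, $m\ge2$, have no residues and that their classes lie in $H$.

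\begin{Def}[quantum periods]
Let $Z=[\eta]\in H$, and
\[
V(\hbar)=Z/\hbar+\sum_{m\ge2}\hbar^{m-1}[dS_m]\in H\otimes\Lh .
\]
For $\gam\in\Gam_\bC=H_1(A,\bC)$, the values of $Z$ and $V$ on $\gam$ are the classical period $Z_\gam$ and the quantum period $V_\gam$. We call $P$
\begin{itemize}
\item \emph{non-resonant} if $Z_\gam\neq0$ for all non-zero $\gam\in\Gam$;
\item \emph{primitive} if the holomorphic $1$-form on $A$ defined by $\eta$ has non-zero restriction to every non-zero Abelian subvariety.
\end{itemize}
Two quantum curves $P$, $\wt P$ are \emph{isogenous} if there is an isomorphism $f\colon H_1(A,\bQ)\to H_1(\wt A,\bQ)$ such that $V_\gam=\wt V_{f\gam}$ for all $\gam$, and such that a multiple of $f$ is induced by an isogeny.
\end{Def}

A non-resonant quantum curve is clearly primitive.

Let $\cM$ be the moduli space of stable ${\rm SL}(r,\bC)$ $\hbar$-connections on $C$ \cite{Si97}. The function $\hbar\colon\cM\to\bC$ is a submersion. Its fiber $\cM_0$ is the moduli space of stable Higgs bundles, and $\cM_1=\MdR$ is that of irreducible connections. The group $\bC^*$ acts by rescaling $(\nabla,\hbar)$, and $P$ defines a holomorphic section $\sigma_P\colon\bC\to\cM$. We normalize the Hitchin map $\mu\colon\cM_0\to B$ by $\mu(E_0,\phi(\bq))=\bq$. We recall from \cite{Hit,BNR} that the fiber $F_\bq=\mu^{-1}(\bq)$ is a torsor under $A$, and that the Gauss--Manin derivative of $Z$ is an isomorphism
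\begin{equation}\label{dZ}
dZ\colon T_\bq B\overset{\sim}{\longrightarrow}H^{1,0}.
\end{equation}
In particular $Z_\gam$ is a non-constant function of $\bq$ for each non-zero $\gam\in\Gam$. So, locally, the resonant $\bq$ form a countable union of hypersurfaces.

\begin{thm}[{Baraglia \cite[Theorems 1.3 and 1.4]{Bar}}]\label{thm:Baraglia}
The monodromy group of $H_1(A,\bZ)$ over $B^{\rm reg}$ is generated by the symplectic transvections in a set of vectors that forms one orbit and spans $H_1(A,\bZ)$. The intersection form has type $(1,\dots,1,r,\dots,r)$, where $r$ occurs $g$ times and $1$ at least once.
\end{thm}

A non-zero invariant subspace of $\Gam_\bC$ is not orthogonal to all these vectors, so it contains one of them, and then all. Thus \emph{the monodromy is irreducible over $\bC$ and is generated by unipotent elements.}

The series $V$ is the restriction to $\sigma_P$ of a formal map on $\cM$.

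\begin{lem}[formal abelianization]\label{lem:formal}
On the formal completion of $\cM$ along a neighborhood of $F_\bq$ in $\cM_0$, there is a $\bC^*$-invariant formal map $\widehat W$ to $\bT$, with a pole along $\cM_0$. In local holomorphic coordinates $(m,\hbar)$ it has the form
\[
\widehat W=Z(\mu(m))/\hbar+a_0(m)+\hbar\,a_1(m)+\cdots ,
\]
where the $a_n$ are holomorphic with values in $H$, and $a_0$ is defined modulo $2\pi iH_\bZ$. It satisfies $\widehat W\circ\sigma_P=V$, and $a_0$ induces an isomorphism $F_\bq\to H/(H^{1,0}+2\pi iH_\bZ)$.
\end{lem}

\begin{proof}
Remove small discs around the branch points from $C$ to get $C^\circ$, and put $\Sigma^\circ=\pi^{-1}(C^\circ)$. Over $C^\circ$, all nearby spectral curves are canonically identified with $\Sigma^\circ$. Let $(E,\nabla)$ be a local universal family, completed along $\hbar=0$. Wherever the eigenvalues of the Higgs field fall into disjoint groups, the corresponding decomposition of $E$ at $\hbar=0$ extends uniquely to a formal $\nabla$-invariant decomposition. Indeed, at each order in $\hbar$ one only has to invert the adjoint action of the Higgs field on the off-diagonal blocks. Hence over $C^\circ$ we have $E=\pi_*L$, for a line bundle $L$ with $\hbar$-connection on $\Sigma^\circ$.

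For a loop $c$ in $\Sigma^\circ$, choose a frame $e$ of $L$ along $c$, write $\nabla e=-\alpha e$, and put $\widehat W(c)=\hbar^{-1}\oint_c\alpha$. This is well defined modulo $2\pi i\bZ$. It is invariant under rescaling, and its leading coefficient is the period of $\eta$.

Since $\det(E,\nabla)$ is trivial, $\widehat W$ takes a value in $\pi i\bZ$ on the preimage of any loop in $C^\circ$. The same holds on each boundary circle of $\Sigma^\circ$, because the determinant of the corresponding block of $E$ extends over the disc. So all coefficients of $\widehat W$ except the constant term lie in $H$. As $F_\bq$ is connected, the constant term stays in one coset of $\bT$.

Along $\sigma_P$, projection to the last component identifies $L$ with $\pi^*K_C^{-(r-1)/2}$, and its formal flat sections with \eqref{WKB}. This proves the assertion about the $dS_m$ made above. It also shows that $\widehat W\circ\sigma_P-V$ is a constant, coming from $S_1$. We subtract this constant from $\widehat W$.

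A change of the coordinates $(m,\hbar)$ alters $a_0$ by a value of $dZ$, which lies in $H^{1,0}$. So $a_0$ induces a holomorphic map of complex tori $F_\bq\to H/(H^{1,0}+2\pi iH_\bZ)$. Around a loop $l$ in $F_\bq$, the function $a_0(c)$ changes by $\pm2\pi i$ times the degree of the eigenline bundle on the torus $c\times l$. Up to sign this is the standard isomorphism $\pi_1(A)\cong H_\bZ$. Hence the map is an isomorphism.
\end{proof}

\section{Darboux charts at infinity}\label{sect:charts}

In this section we realize $\widehat W$ by holomorphic coordinates on regions of $\MdR$. For $v\in\bT$ and $\gam\in\Gam$ write
\[
x=\re v\in H_\bR,\qquad X_\gam=e^{-\gam(v)},\qquad x_\theta=\re(e^{-i\theta}Z).
\]
Fix a Euclidean norm on $H_\bR$ whose dual norm satisfies $\|\gam\|\ge1$ on $\Gam\setminus\{0\}$.

Let $K\subset H_\bR\setminus\{0\}$ be a connected open cone. We say that a function is defined \emph{over $K$} if, for every closed subcone $K'$, it is defined on $\{v\mid x\in K',\ |x|>R\}$ for some $R$. Estimates are understood to be uniform on each such set. A function is \emph{negligible} if it and all its derivatives are $O(|x|^{-N})$ for every $N$.

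A holomorphic function over $K$ has a Laurent series $\sum c_\gam X_\gam$ that converges absolutely over $K$. Cauchy's inequality $|c_\gam|\le e^{\gam(x)}\sup_{\re v=x}|f|$ shows that
\begin{equation}\label{Laurent}
f=O\big(e^{b|x|}\big),\quad c_\gam\ne0\qquad\Longrightarrow\qquad \gam(x)\ge-b|x|\ \text{ on }K .
\end{equation}
In particular, if $f$ has polynomial growth, then only those $\gam$ that are non-negative on $K$ occur, and $f-c_0$ is exponentially small.

\begin{lem}\label{lem:end}
There are an open cone $\cC$ containing all $x_\theta$, a complex structure $J$ over $\cC$ that differs negligibly from the standard one, and a $J$-holomorphic local isomorphism $p$ from this region to $\MdR$, with the following properties.
\begin{enumerate}
\item For small $\hbar\neq0$, the curve $\hbar^{-1}\sigma_P(\hbar)$ in $\MdR$ has a holomorphic lift $\sigma(\hbar)$ under $p$. As a $\bT$-valued function, $\sigma$ has the asymptotic expansion $V(\hbar)$.
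\item The pull-back $\omega$ of the symplectic form of $\MdR$, and its inverse, have polynomial growth.
\item The trace of the monodromy along any fixed loop in $C$ is $O(e^{b|x|})$ for some $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\subset B$ be a small complex hypersurface through $\bq$, transverse to the $\bC^*$-orbit. Since $F_\bq$ is compact, $\mu^{-1}(U)$ extends to a $C^\infty$ submanifold
\[
\cN\cong U\times F_\bq\times\{|\hbar|<\varepsilon\}
\]
of $\cM$ transverse to the orbits. As a transversal of a holomorphic foliation, $\cN$ is a complex manifold. The locus $\cN_\infty=\{\hbar=0\}$ is a smooth divisor, and $p(E,\nabla,\hbar)=(E,\hbar^{-1}\nabla)$ is a local isomorphism from its complement to $\MdR$. By invariance $\widehat W$ descends to $\cN$. Local holomorphic transversals give coordinates $(u,y,t)$ on $\cN$, with $u\in U$, $y$ along the Hitchin fiber and $t=\hbar(1+O(\hbar))$, in which
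\[
\widehat W=Z(u)/t+a_0(u,y)+t\,a_1(u,y)+\cdots .
\]
By Borel's lemma and a partition of unity, there is a smooth map $W^\infty\colon\cN\setminus\cN_\infty\to\bT$ with this expansion along $\cN_\infty$.

The derivatives of $W^\infty$ along the frame $(t\partial_u,\,t^2\partial_t,\,\partial_y)$ are $(\partial_uZ,\,-Z,\,\partial_ya_0)+O(t)$. By \eqref{dZ} and Lemma~\ref{lem:formal}, the limit is a basis of $H$. Higher derivatives along the frame are bounded, and derivatives along the conjugate frame vanish to infinite order. So $W^\infty$ is an orientation preserving local diffeomorphism near $\cN_\infty$. Since $|x|\asymp1/|t|$, it is holomorphic up to a negligible error.

The real part $H^{1,0}\to H_\bR$ is an isomorphism. Hence, for small $U$, the map $\rho(u,\hbar)=\re(Z(u)/\hbar)$ is a diffeomorphism from $U\times\bC^*$ onto an open cone. Let $\cC$ be a connected open cone that contains all $x_\theta$ and lies in a closed subcone of this one. The difference $\re W^\infty-\rho$ is bounded. Thus over $\{x\in\cC,\ |x|>R\}$, for large $R$, the map $W^\infty$ is proper, and is properly homotopic to the map with real part $\rho$ and the same imaginary part. The latter has degree $\pm1$ on each copy of $F_\bq$, by Lemma~\ref{lem:formal}. So $W^\infty$ is a covering of degree one over this region. We use it to transport the complex structure and $p$.

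Property (1) follows by sliding $\sigma_P$ along the orbits into $\cN$. The symplectic form of $\MdR$ is algebraic, so $\omega$ is meromorphic along $\cN_\infty$ and non-degenerate elsewhere. This gives (2). Property (3) is Gronwall's inequality for $\hbar^{-1}\nabla$, with $\nabla$ in a compact family.
\end{proof}

\begin{Def}[chart]
A \emph{chart} over a cone $K\subset\cC$ is a $J$-holomorphic map $W$ to $\bT$, defined over $K$, such that $W-\id$ is negligible and $W$ carries $\omega$ to a translation invariant form $\omega_0$.
\end{Def}

A chart is invertible over $K$, because $W-\id$ tends to $0$ in $C^1$.

\begin{rem}\label{rem:nearby}
Two transversals $\cN$ are canonically identified near $F_\bq$, and two choices of $W^\infty$ differ negligibly. So charts are intrinsic, apart from the constant subtracted in Lemma~\ref{lem:formal}. Changing this constant multiplies each $X_\gam$ by a non-zero number. The orbit of any $\bq'$ close to $\bq$ meets $U$. Hence the charts for $\bq$ also serve for $\bq'$, the lattices being identified by parallel transport.
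\end{rem}

\begin{prop}\label{prop:charts}
There is a chart over a conic neighborhood of each $x_\theta$. The form $\omega_0$ is the same for all charts, and is a non-zero multiple of the intersection form.
\end{prop}

\begin{proof}
Let $\ell$ be the scalar product with $x_\theta/|x_\theta|$, and put $h=\ell-\kappa\sqrt{1+|x|^2}-R$, with $\kappa<1$ close to $1$ and $R$ large. Let $\mathcal D=\{h>0\}\subset\bT$. Choose a basis $\ell_1,\dots,\ell_n$ of linear forms that are positive on the closed cone $\{\ell\ge\kappa|x|\}\setminus\{0\}$, and put $\varphi=-\sum\log\ell_k$.

On $\mathcal D$ the Hessians of $|x|^2$, $-h$ and $\varphi$ are bounded below by positive multiples of $1$, $|x|^{-3}$ and $|x|^{-2}$. Since $J$ differs negligibly from the standard structure, the same bounds hold for their Levi forms with respect to $J$, once $R$ is large. So $|x|^2-\log h$ is a strictly plurisubharmonic exhaustion, and $(\mathcal D,J)$ is Stein. The K\"ahler metric with potential $|x|^2$ has negligible Ricci form.

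Apply H\"ormander's theorem \cite[Chapter VIII, Section 6]{Dem} with weight $N\varphi$ to the negligible $H$-valued form $\bar\partial_Jv$. For each $N\ge1$ we get a solution of $\bar\partial_Jf_N=\bar\partial_Jv$ with $\int_{\mathcal D}|f_N|^2|x|^{nN}<\infty$. Interior elliptic estimates on unit balls show that $f_N$ and its derivatives are $O(|x|^{-N})$ over the open cone $\{\ell>\kappa|x|\}$. Thus $W=v-f_1$ is a holomorphic coordinate system there. In these coordinates $f_N-f_1$ is holomorphic and tends to zero, so it is exponentially small by \eqref{Laurent}. Hence $f_1$ is negligible.

In the same coordinates write $\omega=\sum X_\gam\omega_\gam$, with constant $2$-forms $\omega_\gam$. By Lemma~\ref{lem:end}(2) and \eqref{Laurent}, $\omega-\omega_0$ is exponentially small and $\omega_0$ is non-degenerate. Each term of the series is closed. For $\gam\ne0$ it equals $-d(X_\gam\iota_\xi\omega_\gam)$, where $\xi\in H_\bR$ is the shortest vector with $\gam(\xi)=1$. So $\omega-\omega_0$ has an exponentially small holomorphic primitive. Moser's method then gives an exponentially small holomorphic change of coordinates that turns $\omega$ into $\omega_0$.

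Overlapping charts differ negligibly, so they have the same $\omega_0$. By Remark~\ref{rem:nearby}, $\omega_0$ is flat over $B^{\rm reg}$. The last assertion follows from the irreducibility of the monodromy.
\end{proof}

\section{Stokes constants}\label{sect:Stokes}

For $\gam\in\Gam$ define $\gam^\sharp\in H$ by $\iota_{\gam^\sharp}\omega_0=\gam$, and put $(\beta,\gam)=\beta(\gam^\sharp)$. This is a non-zero multiple of the intersection pairing. For $\gam\neq0$, the symplectic vector fields of the form $X_\gam\partial_\xi$ are the multiples of
\begin{equation}\label{bracket}
D_\gam=X_\gam\partial_{\gam^\sharp},\qquad\text{and}\qquad[D_\gam,D_\beta]=(\gam,\beta)D_{\gam+\beta}.
\end{equation}
The flow $\exp(cD_\gam)$ is the automorphism $v\mapsto v+cX_\gam\gam^\sharp$ of $\bT$.

\subsection{A normal form for the transition maps}

Fix a small $\delta>0$, and let $K_\theta$ be the cone over the open ball of radius $\delta$ around $x_\theta$. The \emph{weight} of $\gam$, $X_\gam$ or $D_\gam$ in the direction $\theta$ is
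\[
w_\theta(\gam)=\gam(x_\theta)=|Z_\gam|\cos(\theta-\arg Z_\gam).
\]
Let $W$ and $W'$ be charts over $K_\theta$. By \eqref{Laurent}, the Laurent series of $W'\circ W^{-1}-\id$ involves only non-zero $\gam$ with
\begin{equation}\label{support}
w_\theta(\gam)\ge\delta\|\gam\| .
\end{equation}
These $\gam$ form a semigroup. All its elements have weight at least $\delta$, and only finitely many have weight below a given bound. So $W'\circ W^{-1}$ has a formal logarithm. As the map is symplectic, the logarithm has the form $\sum c_\gam D_\gam$, with $\gam$ in the same semigroup.

\begin{Def}[normal atlas]
A \emph{$\delta$-atlas} is a subdivision of the circle into finitely many short arcs $[\theta_j,\theta_{j+1}]$, together with a chart $W_j$ over $\bigcup_{\theta_j\le\theta\le\theta_{j+1}}K_\theta$ for each arc. Its transition map in the direction $\theta_j$ is $g_j=W_j\circ W_{j-1}^{-1}$. A term $cD_\gam$ of $\log g_j$ is \emph{misplaced} if $\arg Z_\gam\ne\theta_j$. The atlas is \emph{$L$-normal} if every misplaced term of every $\log g_j$ has weight $w_{\theta_j}(\gam)>L$.
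\end{Def}

By Proposition~\ref{prop:charts}, a $\delta$-atlas exists for small $\delta$. We can always insert further directions with trivial transition maps.

\begin{thm}[Stokes constants]\label{thm:normal}
There is an $L$-normal $\delta$-atlas for every $L$. The charts of two $L$-normal atlases differ by maps whose logarithms have only terms of weight greater than $L$. Consequently, for $L\ge|Z_\gam|$, the coefficient $\Omega(\gam)$ of $D_\gam$ in the logarithm of the transition map in the direction $\arg Z_\gam$ does not depend on $L$ or on the atlas. We put $\Omega(\gam)=0$ if $Z_\gam=0$. Then $\Omega(\gam)=0$ unless $|Z_\gam|\ge\delta\|\gam\|$.
\end{thm}

\begin{proof}
Let $cD_\gam$ be a misplaced term of $\log g_j$, of weight $w$. Insert the direction $\arg Z_\gam$. As $\theta$ moves from $\theta_j$ to $\arg Z_\gam$, the weight of $\gam$ increases, so \eqref{support} continues to hold. We may therefore compose all charts between these two directions with $\exp(\pm cD_\gam)$. With the right sign, this removes the term from $\log g_j$ and adds it in the direction $\arg Z_\gam$. The transition maps in between are conjugated. By the Baker--Campbell--Hausdorff formula, all other changes are commutators that involve $D_\gam$, and have weight at least $w+\delta$.

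Apply this move to the finitely many misplaced terms of weight in $[\delta,2\delta)$, then to those of weight in $[2\delta,3\delta)$, and so on. After finitely many moves the atlas is $L$-normal.

Now take two $L$-normal atlases. We may assume that they have the same $\delta$ and the same directions. Put $h_j=W'_j\circ W_j^{-1}$. Let $m$ be the minimum of $w_\theta(\gam)$ over all $j$, all $\theta\in[\theta_j,\theta_{j+1}]$ and all $\gam$ that occur in $\log h_j$. Suppose $m\le L$, and take $\gam$ attaining it. The function $\theta\mapsto w_\theta(\gam)$ is strictly concave where it is positive. So the minimum is attained at an endpoint $\theta_k\neq\arg Z_\gam$ of an arc, and $w_\theta(\gam)$ decreases further on the neighboring arc. From $g_k'=h_k\circ g_k\circ h_{k-1}^{-1}$ we get
\[
\log g_k'-\log g_k=\log h_k-\log h_{k-1}+(\text{terms of weight}>m).
\]
The left side does not contain $D_\gam$, by normality. Hence $D_\gam$ occurs in both $\log h_k$ and $\log h_{k-1}$, which contradicts the minimality of $m$. So $m>L$. The same identity now shows that the transition maps agree up to weight $L$. The last assertion follows from \eqref{support}.
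\end{proof}

\subsection{The support of the Stokes constants}

By Remark~\ref{rem:nearby}, the set $\supp\Omega=\{\gam\mid\Omega(\gam)\ne0\}$ depends only on $(C,\bq)$. Call $\cS\subset\Gam$ \emph{closed} if the $D_\gam$, $\gam\in\cS$, span a Lie algebra. The empty set is closed, and so is the set of lattice points in a union of mutually orthogonal subspaces.

\begin{lem}\label{lem:deform}
Each $\bq\in B^{\rm reg}$ has a neighborhood on which, for every closed set $\cS$, the condition $\supp\Omega\subset\cS$ holds either everywhere or nowhere.
\end{lem}

\begin{proof}
Let $\bq'$ be close to $\bq$, so that $|Z'_\gam-Z_\gam|\le\frac\delta4\|\gam\|$ for all $\gam\in\Gam_\bR$. By Remark~\ref{rem:nearby}, a $\delta$-atlas for $\bq$ is a $\frac\delta2$-atlas for $\bq'$, and a $\frac\delta2$-atlas for $\bq'$ is a $\frac\delta4$-atlas for $\bq$. By \eqref{support}, in either case the new weight of each term is at least half the old one.

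Suppose that $\supp\Omega\subset\cS$ at one of the two points, and take an $L$-normal atlas there. Its terms outside $\cS$ have weight greater than $L$, hence greater than $L/2$ at the other point. The moves in the proof of Theorem~\ref{thm:normal} preserve the latter property. Indeed, they never lower a weight, and a commutator lies outside $\cS$ only if one of its entries does. So at the other point $\Omega(\gam)=0$ for every $\gam\notin\cS$ whose classical period has modulus at most $L/2$. Let $L\to\infty$.
\end{proof}

\begin{thm}[connectedness of the support]\label{thm:support}
For every $\bq\in B^{\rm reg}$, the set $\supp\Omega$ spans $\Gam_\bQ$. The graph with vertex set $\supp\Omega$, in which $\gam$ and $\beta$ are joined when $(\gam,\beta)\ne0$, is connected.
\end{thm}

\begin{proof}
We first show that $\Omega\ne0$. Otherwise $\Omega=0$ on all of $B^{\rm reg}$, by Lemma~\ref{lem:deform}. Let $f$ be the trace of the monodromy along a loop in $C$, and expand it as $\sum c_\gam X_\gam$ in a chart over $K_\theta$. By Lemma~\ref{lem:end}(3) and \eqref{Laurent}, there is a constant $b$, independent of $\theta$ and of the chart, such that
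\begin{equation}\label{trace}
c_\gam\ne0\qquad\Longrightarrow\qquad w_\theta(\gam)\ge\delta\|\gam\|-b .
\end{equation}
A change of chart by terms of weight greater than $L$ therefore alters only coefficients of weight greater than $L-b$. Since $\Omega=0$, Theorem~\ref{thm:normal} shows that, for $L>|Z_\gam|+b$, the coefficient $c_\gam$ has the same value $\bar c_\gam$ in all charts of all $L$-normal atlases.

By \eqref{trace}, applied with $w_\theta(\gam)\le0$, only finitely many $\bar c_\gam$ are non-zero. An $L$-normal atlas for $\bq$ is now $\frac L2$-normal for nearby $\bq'$. So the finite set $\{\gam\mid\bar c_\gam\ne0\}$ is locally constant on $B^{\rm reg}$, hence invariant under the monodromy. A unipotent element fixes every vector with finite orbit. Thus the set is contained in $\{0\}$.

For a fixed $\theta$, the terms of lowest weight of $f-\bar c_0$ are the same in every chart. Their coefficients would be non-zero stable coefficients of $f-\bar c_0$, and there are none. So $f$ is constant. Thus all traces are constant on an open subset of $\MdR$. This is impossible, since traces separate irreducible representations.

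By Lemma~\ref{lem:deform}, the span of $\supp\Omega$ is a local subsystem of $\Gam_\bQ$. It is non-zero, so it is everything.

Let $U_1,\dots,U_n$ be the spans of the connected components of the graph. They are mutually orthogonal and span $\Gam_\bQ$, so $\Gam_\bQ=\bigoplus U_k$. This is the finest orthogonal decomposition whose summands together contain $\supp\Omega$. By Lemma~\ref{lem:deform} it is locally constant, so the monodromy permutes the $U_k$. If a power of a unipotent element preserves a subspace, then so does the element. Hence each $U_k$ is invariant, and $n=1$.
\end{proof}

\section{Relations among quantum periods}\label{sect:relations}

We now let the Stokes constants act on the relations among quantum periods. We say that a function of $\hbar$ \emph{decays at rate $a$} on a closed sector or ray if, for every $\varepsilon>0$, it is $O(e^{-(a-\varepsilon)/|\hbar|})$ in some open sector containing it. The following lemma is a standard application of the Cauchy--Heine formula.

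\begin{lem}\label{lem:cochain}
Divide a punctured disc into closed sectors $\theta_j\le\arg\hbar\le\theta_{j+1}$. Let $f_j$ be holomorphic, with zero asymptotic expansion, in an open sector containing the $j$-th one. Let $a>0$.
\begin{enumerate}
\item If each $f_j-f_{j-1}$ decays at rate $a$ on the ray $\theta_j$, then each $f_j$ decays at rate $a$ on its sector.
\item Let $z_j=ae^{i\theta_j}$, and let $u_j$ have an asymptotic expansion $\hat u_j\in\Lh$ on the ray $\theta_j$. If each $f_j-f_{j-1}-e^{-z_j/\hbar}u_j$ decays on this ray at a rate greater than $a$, then all $\hat u_j$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be the function equal to $f_j$ on the $j$-th sector, and fix a small radius $s$. For every $n\geq 1$, adding Cauchy's formulas for the sectors gives
\[
2\pi i\,\frac{f(\hbar)}{\hbar^n}=\oint_{|\tau|=s}\frac{f(\tau)\,d\tau}{\tau^n(\tau-\hbar)}+\sum_j\int_0^{se^{i\theta_j}}\frac{(f_j-f_{j-1})(\tau)\,d\tau}{\tau^n(\tau-\hbar)} .
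\]
To estimate $f_j$, tilt the two rays that bound its sector slightly outward. We obtain
\[
|f_j(\hbar)|\le c\,|\hbar|^n\big(s^{-n}+(n-1)!\,(a-\varepsilon)^{-n}\big)
\]
with $c$ independent of $n$. Taking $n=\lceil(a-\varepsilon)/|\hbar|\rceil$ proves (1).

For (2), Cauchy's theorem gives in the same way
\[
\sum_j\int_0^{se^{i\theta_j}}(f_j-f_{j-1})(\tau)\,\tau^{-n-1}d\tau=O(s^{-n}).
\]
Suppose that some $\hat u_j\neq0$. Let $\hbar^k$ be the lowest power that occurs in any of them, with coefficient $c_j$ in $\hat u_j$. As $n\to\infty$, the left side is
\[
(n-k-1)!\;a^{k-n}\Big(\sum_jc_je^{i(k-n)\theta_j}+o(1)\Big).
\]
So the sum in parentheses tends to $0$. But its mean square over $n$ is $\sum|c_j|^2>0$.
\end{proof}

Let $P_1,\dots,P_k$ be quantum curves of arbitrary ranks and genera. We write $H=\bigoplus H_i$, $\Gam=\bigoplus\Gam_i$, and similarly for $Z$, $V$ and the pairing. The Stokes constants of the $P_i$ define a function $\Omega$ on the union of the $\Gam_i$.

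Let $\cK$ be the field of convergent Laurent series in $\hbar$. Consider the jets $(v,v',v'',\dots)$ of curves $\hbar\mapsto v\in H$. Let $\cA$ be the $\cK$-algebra of functions on jets that is generated by the linear coordinates of $v,v',v'',\dots$ and by the
\[
Y_\gam=e^{Z_\gam/\hbar}X_\gam,\qquad\gam\in\Gam .
\]
We can substitute $v=V(\hbar)$, under which $Y_\gam$ becomes $\widehat Y_\gam=\exp(Z_\gam/\hbar-V_\gam)\in1+\hbar\,\bC[\![\hbar]\!]$. The kernel $I$ of the resulting homomorphism $\cA\to\Lh$ is the \emph{ideal of relations}.

Prolong the vector field $D_\gam$ to jets, and multiply the result by $e^{Z_\gam/\hbar}$. This gives a $\cK$-linear derivation $\Delta_\gam$ of $\cA$:
\begin{equation}\label{Delta}
\Delta_\gam v^{(m)}=Y_\gam\Big(e^{\gam(v)}\frac{d^m}{d\hbar^m}e^{-\gam(v)}\Big)\gam^\sharp,\qquad
\Delta_\gam Y_\beta=(\gam,\beta)Y_{\gam+\beta}.
\end{equation}
The $\Delta_\gam$ satisfy the same commutation relations \eqref{bracket} as the $D_\gam$. For $z\in\bC^*$ put
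\[
\mathbf D_z=\sum_{Z_\gam=z}\Omega(\gam)\Delta_\gam .
\]
By Theorem~\ref{thm:normal} the sum is finite, and each disc contains only finitely many $z$ with $\mathbf D_z\neq0$. All such $z$ satisfy $|z|\ge\delta$.

\begin{thm}[invariance of the relations]\label{thm:alien}
We have $\mathbf D_zI\subset I$ for every $z$.
\end{thm}

\begin{proof}
Suppose not, and let $a$ be the least modulus of a $z$ for which this fails. Put $L=a+1$. Take $L$-normal atlases for all $P_i$, with a common set of directions, and let $W_j$ be the product charts. By Lemma~\ref{lem:end}(1), $W_j\circ\sigma$ lifts to an $H$-valued holomorphic function $v_j(\hbar)$ with asymptotic expansion $V$, in an open sector containing the $j$-th closed one. For $Q\in\cA$ let $Q_j$ be the value of $Q$ on the jet of $v_j$. If $Q\in I$, then $Q_j$ has zero asymptotic expansion.

Define operators $\Phi_z$, for $z$ on the ray $\theta_j$, by the formal identity
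\[
\exp\Big(\sum_{\arg z=\theta_j}e^{-z/\hbar}\mathbf D_z\Big)=1+\sum_{\arg z=\theta_j}e^{-z/\hbar}\Phi_z .
\]
Then $\Phi_z-\mathbf D_z$ is a polynomial in the $\mathbf D_{z'}$ with $|z'|<|z|$. We claim that
\begin{equation}\label{jump}
Q_j-Q_{j-1}=\sum_{\arg z=\theta_j,\ |z|\le L}e^{-z/\hbar}(\Phi_zQ)_{j-1}+R_j ,
\end{equation}
where $R_j$ decays at rate $L$ on the ray $\theta_j$.

Indeed, $v_j=g_j(v_{j-1})$. By the chain rule, the pull-back of $Q$ under the prolongation of $g_j$ is a finite sum of elements of $\cA$ times convergent Laurent series that satisfy \eqref{support}. By normality, its terms of weight at most $L$ are $Q$ and those displayed in \eqref{jump}. We have $\re v_{j-1}=\re(Z/\hbar)+O(1)$. So \eqref{support} gives
\[
|X_\gam(v_{j-1})|\le e^{-(1-\varepsilon)w_{\theta_j}(\gam)/|\hbar|}
\]
for small $\hbar$ in a thin sector around the ray, uniformly in $\gam$. By absolute convergence, the sum of the terms of weight greater than $L$ decays at rate $L$. This proves \eqref{jump}.

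Suppose that for all $Q\in I$ the $Q_j$ decay at rate $b$ on their sectors. This holds for $b=0$. If $Q\in I$ and $|z|<a$, then $\Phi_zQ\in I$, so the corresponding term of \eqref{jump} decays at rate $b+\delta$. The other terms decay at rate $a$. By Lemma~\ref{lem:cochain}(1) we can replace $b$ by $\min(b+\delta,a)$. After finitely many steps we reach $b=a$.

Now every term of \eqref{jump} decays at a rate greater than $a$, except possibly the one with $|z|=a$. Lemma~\ref{lem:cochain}(2) gives $\Phi_zQ\in I$ for $|z|=a$. Hence $\mathbf D_zQ\in I$, a contradiction.
\end{proof}

When $P_i$ is non-resonant, $\mathbf D_z$ contains at most one term from $\Gam_i$. The next two propositions use this fact.

\begin{prop}\label{prop:independence}
Let $P_1,\dots,P_k$ be non-resonant. Suppose that $V_\gam\ne V_\beta$ for all non-zero $\gam\in\Gam_i$, $\beta\in\Gam_j$ with $i\ne j$. Then the coordinates of $V,V',V'',\dots$ are algebraically independent over $\cK$.
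\end{prop}

\begin{proof}
Let $Q\in I$ be a polynomial in $v,v',\dots$ alone. We show that all its partial derivatives lie in $I$. Since $I\cap\cK=0$, this implies $Q=0$ by induction on the degree.

Let $\xi_{i,m}\in\Gam_i\otimes\Lh$ be the gradient of $Q$ with respect to the $H_i$-component of $v^{(m)}$, evaluated at $V$. Suppose that some $\xi_{1,m}$ is non-zero, and let $M$ be the largest such $m$. By Theorem~\ref{thm:support} there are $\gam_1,\beta_1\in\Gam_1\cap\supp\Omega$ with
\[
(\xi_{1,M},\gam_1)\ne0,\qquad(\gam_1,\beta_1)\ne0 .
\]
Put $z=Z_{\gam_1}$ and $z'=Z_{\beta_1}$. For $n\ge1$, the commutation relations give
\[
(\operatorname{ad}\mathbf D_z)^n\mathbf D_{z'}=\sum_i\Omega(\beta_i)\,\lambda_i^n\,\Delta_{\beta_i+n\gam_i},\qquad\lambda_i=\Omega(\gam_i)(\gam_i,\beta_i).
\]
Here the sum is over those $i$ for which $\Gam_i\cap\supp\Omega$ contains classes $\gam_i$, $\beta_i$ with classical periods $z$, $z'$ and with $\lambda_i\ne0$. Apply this derivation to $Q$ and evaluate at $V$. By Theorem~\ref{thm:alien} and \eqref{Delta},
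\[
\sum_i\Omega(\beta_i)\widehat Y_{\beta_i}\,\big(\lambda_i\widehat Y_{\gam_i}\big)^n\,p_i(n)=0\qquad(n\ge1),
\]
where
\[
p_i(n)=\sum_m(\xi_{i,m},\beta_i+n\gam_i)\;e^{V_{\beta_i+n\gam_i}}\frac{d^m}{d\hbar^m}e^{-V_{\beta_i+n\gam_i}}
\]
is a polynomial in $n$ over $\Lh$.

By hypothesis the $\widehat Y_{\gam_i}$ are distinct. They have constant term $1$, so the $\lambda_i\widehat Y_{\gam_i}$ are distinct non-zero elements of $\Lh$. An exponential polynomial with distinct bases over a field of characteristic zero vanishes for all $n\ge1$ only if all its coefficients vanish. So $p_1=0$. But the coefficient of $n^{M+1}$ in $p_1$ is $(\xi_{1,M},\gam_1)(-V_{\gam_1}')^M\ne0$. Thus all $\xi_{1,m}$ vanish, and the same argument applies to every $i$.
\end{proof}

\begin{prop}\label{prop:linear}
Let $P$ and $\wt P$ be non-resonant, and let
\[
\mathcal R=\{(\alpha,\wt\alpha)\in\Gam_\bC\oplus\wt\Gam_\bC\mid V_\alpha=\wt V_{\wt\alpha}\}.
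\]
If $\mathcal R\ne0$, then $\mathcal R$ is the graph of the complexification of an isomorphism $f\colon\Gam_\bQ\to\wt\Gam_\bQ$ that multiplies the intersection pairing by a constant.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:independence} with $k=1$, the maps $\alpha\mapsto V_\alpha$ and $\wt\alpha\mapsto\wt V_{\wt\alpha}$ are injective. Let $(\alpha,\wt\alpha)\in\mathcal R$, and let $\gam\in\supp\Omega$ satisfy $(\alpha,\gam)\ne0$. Apply $\mathbf D_z$, with $z=Z_\gam$, to the relation $V_\alpha=\wt V_{\wt\alpha}$. By Theorem~\ref{thm:alien} there must be a class $\wt\gam\in\wt\Gam$ with classical period $z$, and
\begin{equation}\label{match}
\Omega(\gam)(\alpha,\gam)\,\widehat Y_\gam=\wt\Omega(\wt\gam)(\wt\alpha,\wt\gam)\,\widehat Y_{\wt\gam}.
\end{equation}
Both series have constant term $1$, so they are equal. This means that $(\gam,\wt\gam)\in\mathcal R$.

Since $\supp\Omega$ spans, this applies to at least one $\gam$. We can then repeat the argument with $(\gam,\wt\gam)$ in place of $(\alpha,\wt\alpha)$. By the connectedness in Theorem~\ref{thm:support}, every $\gam\in\supp\Omega$ has a partner $\wt\gam\in\wt\Gam$. The same is true with the two curves exchanged. So $\mathcal R$ is the graph of a rational isomorphism $f$.

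Equation \eqref{match} now holds for all $\alpha$, with $\wt\alpha=f\alpha$. It gives $(f\alpha,f\gam)=c_\gam(\alpha,\gam)$ for $\gam\in\supp\Omega$, with $c_\gam$ independent of $\alpha$. By skew-symmetry, $c_\gam=c_\beta$ whenever $(\gam,\beta)\ne0$. By connectedness, $c_\gam$ is constant.
\end{proof}

\section{Isogenies of quantum curves}\label{sect:isogeny}

So far the map $f$ is only topological. To show that it respects the Hodge structures, and to pass from non-resonant to primitive quantum curves, we use two results of arithmetic geometry.

\begin{thm}[{W\"ustholz \cite{Wu}, see \cite[Theorem 9.7]{HW}}]\label{thm:Wu}
Let $G$ be an Abelian variety over $\Qbar$ and $\gam\in H_1(G,\bQ)$. Let $G_\gam$ be the smallest Abelian subvariety whose rational homology contains $\gam$. Every algebraic de Rham class in $H^1_{\rm dR}(G/\Qbar)$ that vanishes on $\gam$ restricts to zero on $G_\gam$.
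\end{thm}

\begin{thm}[Noot \cite{Noot}, Masser \cite{Masser}]\label{thm:Noot}
An Abelian scheme over an irreducible variety over $\Qbar$ has a fiber over a $\Qbar$-point with the same endomorphism algebra as the geometric generic fiber.
\end{thm}

By Theorem~\ref{thm:Wu}, a primitive quantum curve is non-resonant if $(C,\bq)$ is defined over $\Qbar$.

In an arbitrary local coordinate, the coefficients of the oper are universal differential polynomials over $\Qbar$ in $\bq$ and the projective connection. The WKB recursion is algebraic as well. Hence any finite collection of quantum curves is the fiber, at a $\Qbar$-generic point $t_0\in T(\bC)$, of a family over a smooth irreducible variety $T$ over $\Qbar$. We shrink $T$ so that the reduced ramification loci are \'etale over it. Then all coefficients of $V$ are regular sections, defined over $\Qbar$, of the algebraic de Rham bundles of the Prym varieties. After shrinking again and passing to an \'etale cover, we may assume that all endomorphisms of their geometric generic fibers are defined over $T$. Let $O\subset T(\bC)$ be a small ball around $t_0$, over which we trivialize the homology.

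\begin{lem}\label{lem:conjugate}
If the quantum curves at $t_0$ are primitive, then those at $t\in O$ are non-resonant outside a countable union of proper analytic subsets of $O$.
\end{lem}

\begin{proof}
Otherwise, for one of the families, $Z_\gam$ vanishes identically on $O$ for some non-zero $\gam\in\Gam$. Let $G$ be the smallest Abelian subscheme of the family of Prym varieties whose rational homology contains $\gam$. By primitivity $\eta|_G$ is non-zero at $t_0$, hence on a dense Zariski open subset of $T$. In this subset choose a $\Qbar$-point $t$ as in Theorem~\ref{thm:Noot}. Abelian subvarieties are images of endomorphisms, so all those of the fiber at $t$ extend over $T$. Transport $\gam$ to $t$ along a path. Then $G_t$ is the smallest Abelian subvariety whose homology contains $\gam$, and $Z_\gam(t)=0$ by analytic continuation. Theorem~\ref{thm:Wu} gives $\eta|_{G_t}=0$, a contradiction.
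\end{proof}

We can now prove the two main theorems.

\begin{thm}[one quantum period determines all]\label{thm:isogeny}
Let $P$ and $\wt P$ be primitive quantum curves of any ranks and genera. Suppose that $V_\alpha=\wt V_{\wt\alpha}$ for some $\alpha\in H_1(A,\bC)$ and $\wt\alpha\in H_1(\wt A,\bC)$, not both zero. Then $P$ and $\wt P$ are isogenous. The map $f$ that realizes this sends $\alpha$ to $\wt\alpha$, and multiplies the intersection pairing by a positive rational number.
\end{thm}

\begin{proof}
Spread out the pair as above, and consider the spaces of relations $\mathcal R_t$ of Proposition~\ref{prop:linear}. Each is the annihilator of the coefficients of $(V,-\wt V)$. After shrinking $T$, these coefficients span a subbundle of the de Rham bundle of $A\times\wt A$. So the $\mathcal R_t$ form a holomorphic bundle, of positive rank by hypothesis.

By Lemma~\ref{lem:conjugate} and Proposition~\ref{prop:linear}, for $t$ outside a meager subset of $O$, the space $\mathcal R_t$ is the graph of a rational map that multiplies the intersection pairing by a constant. There are only countably many such maps $f$. For each of them, the set of $t\in O$ where $\mathcal R_t$ is the graph of $f$ is a closed analytic subset. By Baire's theorem, one of these sets is all of $O$.

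Let $t\in O$ be a $\Qbar$-point, and let $\gam\in\mathcal R_t$ be rational. The coefficients of $(V,-\wt V)$ at $t$ are algebraic de Rham classes on $G=A_t\times\wt A_t$ that vanish on $\gam$. By Theorem~\ref{thm:Wu} they vanish on $G_\gam$, so $H_1(G_\gam,\bC)\subset\mathcal R_t$. Summing over $\gam$, we see that $\mathcal R_t$ is a Hodge substructure. Thus $f$ is a morphism of Hodge structures at $t$.

This is a closed condition on $t$, and the $\Qbar$-points are dense in $O$. So it holds at $t_0$, and a multiple of $f$ is induced by an isogeny $A\to\wt A$. The constant is positive because both pairings are polarizations.
\end{proof}

\begin{thm}[independence of quantum periods]\label{thm:independence}
Let $P_1,\dots,P_k$ be pairwise non-isogenous primitive quantum curves, $k\ge1$. Let $\gam$ run through a basis of each $H_1(A_i,\bQ)$. Then the series
\[
\frac{d^m}{d\hbar^m}V_\gam(\hbar),\qquad m\ge0,
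\]
are algebraically independent over $\bC(\hbar)$. If each $P_i$ is non-resonant, they are algebraically independent over the field of convergent Laurent series.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:isogeny}, for $i\neq j$ the quantum periods of $P_i$ and $P_j$ together are linearly independent over $\bC$. So in the non-resonant case Proposition~\ref{prop:independence} applies.

In general, spread out the collection. By Lemma~\ref{lem:conjugate} there is a $\Qbar$-generic point $t\in O$ at which all the curves are non-resonant. Some automorphism of $\bC$ over $\Qbar$ carries $t_0$ to $t$. In a basis of the de Rham bundle defined over $\Qbar$, it carries the coordinates of $V$ at $t_0$ to those at $t$, coefficient by coefficient. These coordinates differ from the quantum periods by a constant invertible matrix for each curve. Hence the linear independence passes from $t_0$ to $t$, Proposition~\ref{prop:independence} applies at $t$, and the algebraic independence over $\bC(\hbar)$ passes back to $t_0$.
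\end{proof}

Thus, for any finite collection of primitive quantum curves, the differential ideal of relations over $\bC(\hbar)$ is generated by linearity in $\gam$ and the identities $V_\gam=\wt V_{f\gam}$ that come from isogenies.

\begin{rem}\label{rem:pullback}
Primitivity cannot simply be dropped. Pull back a quantum curve along a connected unramified covering $C'\to C$ of degree greater than $1$. The new spectral curve is smooth, and all the forms $dS_m$ are pulled back from $\Sigma$. So the quantum periods vanish on the non-zero kernel of $H_1(A',\bQ)\to H_1(A,\bQ)$.
\end{rem}

\section{A Torelli theorem for quantum curves}\label{sect:Torelli}

To go from the Prym variety back to the quantum curve, we need two geometric lemmas.

\begin{lem}\label{lem:first}
The classical period map $(C,\bq)\mapsto Z$ is an immersion. For fixed $(C,\bq)$, the class $[dS_2]$ determines the projective structure.
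\end{lem}

\begin{proof}
Consider a first-order deformation of $(C,\bq)$ in which $C$ has Kodaira--Spencer cocycle $\xi$. The lift of $\xi$ to $T^*C$ has Hamiltonian $\xi\eta$. So the variation of $Z$ modulo $H^{1,0}$ is $\pm[\xi\eta]\in H^1(\Sigma,\cO)$. Pair this class with $dZ(\dot\bq)$, for $\dot\bq\in B$. Taking the trace to $C$, we get, up to a non-zero factor, the Serre pairing of $\xi$ with the variation of $\tr\phi(\bq)^2$. That variation is a non-zero multiple of $\dot q_2$, which is arbitrary. So if $Z$ does not vary, then $[\xi]=0$, and the deformation is trivial by \eqref{dZ}.

Changing $\fp$ by a quadratic differential $u$ has the same effect on the oper as replacing $q_2$ by $q_2+c\hbar^2u$, with a universal constant $c\neq0$. This adds $dZ(cu,0,\dots,0)$ to $[dS_2]$, which is non-zero for $u\ne0$.
\end{proof}

Naranjo and Ortega~\cite{NO} prove that a double covering with at least six branch points is determined by its polarized Prym variety. We need to keep track of the isomorphism, so we give a version of their argument.

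\begin{lem}\label{lem:Prym}
Let $r=2$ and $g\ge3$. Every isomorphism $f\colon A\to\wt A$ of polarized Prym varieties of smooth spectral curves is induced by an isomorphism of the double coverings.
\end{lem}

\begin{proof}
The genus of $\Sigma$ is $4g-3$. Consider the $A$-torsor
\[
A'=\{M\in\Pic^{4g-4}(\Sigma)\mid\Nm M=K_C^2\}.
\]
The translates of the theta divisor by $\pi^*J(C)$ define sections of a single line bundle $\Xi$ on $A'$, which represents the polarization. The kernel of the polarization is $\pi^*J(C)[2]$. So the span of these sections is invariant under the theta group, and is therefore all of $H^0(A',\Xi)$.

Let $m(M)$ be the least order of vanishing at $M$ of a section of $\Xi$. At a general point of $M+\pi^*J(C)$, the multiplicity of the theta divisor equals that of its restriction to the transverse direction $A$. So Riemann's singularity theorem gives
\[
m(M)=\min_{\zeta\in J(C)}h^0(C,\pi_*M\otimes\zeta).
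\]
The bundle $\pi_*M$ has rank $2$ and slope $g-1$. If it is semistable, then $m(M)=0$ by a theorem of Raynaud~\cite{Ray}. Otherwise its unique maximal line subbundle $N$ has degree $g-1+m(M)$. Then $M=\pi^*N\otimes\cO(D)$, with $D$ effective of degree $2(g-1-m(M))$.

Pass to the quotient $\widehat A=A'/\pi^*J(C)[2]\cong J(\Sigma)/\pi^*J(C)$. The locus $m=g-1$ becomes the single point $\pi^*K_C$, which we take as the origin. Since $g\ge3$, the locus $m\ge g-2$ becomes the Abel--Jacobi image of $\Sym^2\Sigma$. The map onto this image is birational, by the uniqueness of $N$.

The isomorphism $f$ lifts to an isomorphism of torsors that matches the bundles $\Xi$, hence the functions $m$. It therefore induces a birational map from $\Sym^2\Sigma$ to $\Sym^2\wt\Sigma$. On Albanese varieties we get an isomorphism $F\colon J(\Sigma)\to J(\wt\Sigma)$ that lifts the map induced by $f$ on $\widehat A$. Up to translation, $F$ matches the Abel--Jacobi images of the symmetric squares. The theta divisor is the sum of $2g-2$ copies of this image, so $F$ preserves the polarizations.

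By the classical Torelli theorem, $F=\pm u_*$ for an isomorphism $u\colon\Sigma\to\wt\Sigma$. The map $F$ matches the Jacobians of the base curves, hence also their complements, and $F|_A=f$. So $F$ commutes with the covering involutions, and therefore $u$ does. The involution acts by $-1$ on $A$. Composing $u$ with it if necessary, we get $f=u_*|_A$.
\end{proof}

\begin{thm}[Torelli theorem]\label{thm:Torelli}
For a primitive quantum curve $P$, let
\[
\Lambda(P)=\{V_\gam\mid\gam\in H_1(A,\bZ)\}\subset\Lh .
\]
Among primitive quantum curves of all ranks and genera, the following hold.
\begin{enumerate}
\item $\Lambda(P)$ determines $r$, $g$, and the polarized Prym variety together with the form $\eta$.
\item Up to isomorphism, only finitely many quantum curves have the same lattice $\Lambda(P)$.
\item If $r=2$ and $g\ge3$, then $\Lambda(P)$ determines $(C,\fp,\bq)$ up to isomorphism.
\end{enumerate}
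\end{thm}

\begin{proof}
Let $\Lambda(P)=\Lambda(\wt P)$. By Theorem~\ref{thm:independence}, a quantum period determines its cycle. So the map $f$ of Theorem~\ref{thm:isogeny} carries $H_1(A,\bZ)$ onto $H_1(\wt A,\bZ)$, and is an isomorphism $A\to\wt A$. Both intersection forms take the value $1$, by Theorem~\ref{thm:Baraglia}. Hence $f$ preserves the polarizations, and their type gives $r$ and $g$. The leading terms of the quantum periods give $f^*\wt\eta=\eta$. This proves (1).

The pairs $(C,\bq)$ with a given polarized $(A,\eta)$ form a constructible subset of their moduli space. Locally $Z$ takes only countably many values on this subset. By Lemma~\ref{lem:first} it is countable, hence finite. For each such pair there are finitely many polarized isomorphisms $f$, and each of them prescribes $[dS_2]$. So (2) follows from Lemma~\ref{lem:first}.

In case (3), Lemma~\ref{lem:Prym} shows that $f$ is induced by an isomorphism of the double coverings. It preserves $\eta$, hence $q_2=\eta^2$. It also preserves $[dS_2]$, hence $\fp$.
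\end{proof}

\section{An example in genus two}\label{sect:example}

We close with an explicit spectral curve over $\Qbar$. Factor
\[
x^8-x-1=f_2(x)f_6(x)
\]
over $\Qbar$ into monic polynomials of degrees $2$ and $6$. Let $C$ be the genus $2$ curve $y^2=f_6(x)$, and take $r=2$ with
\[
q_2=\frac{f_2(x)}{f_6(x)}\,dx^2 .
\]
This is a holomorphic quadratic differential on $C$ with four simple zeros. The spectral curve has genus $5$ and function field $\bC(x,\sqrt{f_2},\sqrt{f_6})$. Its Prym variety $A$ is isogenous to the Jacobian of the genus $3$ curve $w^2=x^8-x-1$. The polynomial $x^8-x-1$ has the full symmetric Galois group over $\bQ$~\cite{Osada}. So by Zarhin's theorem~\cite{Zarhin} this Jacobian has endomorphism ring $\bZ$. Thus $A$ is simple, and by Theorem~\ref{thm:Wu} the quantum curve $(C,\fp,q_2)$ is non-resonant for every projective structure $\fp$.

By Theorem~\ref{thm:independence}, the six quantum periods of the Schr\"odinger equation $(\hbar^2\partial^2-q_2)\psi=0$ satisfy no algebraic differential equation with convergent coefficients. In particular, every non-zero linear combination of them diverges. If any primitive quantum curve, of whatever rank and genus, has a non-zero quantum period in common with this one, then by Theorem~\ref{thm:isogeny} its Prym variety is isogenous to the Jacobian of $w^2=x^8-x-1$.

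Finally, the quantization in~\cite{DM} depends on the choice of $\fp$, and we can measure this dependence. An isogeny between two quantizations of our spectral curve is a rational scalar that fixes $Z$, so it is the identity. By Lemma~\ref{lem:first} the two projective structures are then equal. Hence $k$ distinct projective structures give $6k$ quantum periods that are algebraically independent over the convergent series, together with all their derivatives, although the $k$ quantum curves have the same semi-classical limit.

\end{document}
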